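\documentclass[aps,pra,twocolumn,amsmath,amssymb,floatfix]{revtex4}
\usepackage{bm}
\renewcommand{\vec}[1]{\bm#1}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ket}[1]{\lvert#1\rangle}
\newcommand{\magn}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Li}{Li}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}

\begin{document}

\title{Sum rule and quantum bound for transverse spin diffusion\\
  in strongly interacting Fermi gases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We derive an exact sum rule for transverse spin diffusion in a fully
  polarized Fermi gas with contact interactions.  It holds at any
  temperature and involves no kinetic, ladder, or large-$N$
  approximation.  The bare diffusivity $D_\perp^0$ and the
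  spin-rotation parameter obey a Kramers-Kronig relation in the
  interaction strength, and the area under $1/D_\perp^0$ across the
  BEC-BCS crossover is fixed by the pressure of the ideal gas.  In the
  static limit this gives the quantum bounds $\int
  d(1/k_Fa)/D_\perp^0\le(10/3)\,m/\hbar$ in three dimensions and $\int
  d\ln(k_Fa_{2D})/D_\perp^0\le2\pi m/\hbar$ in two.  A second sum rule
  locates the center of the area and reveals a large recoil shift that
  kinetic theory omits.  Within $T$-matrix kinetic theory we prove, to
  all orders of the moment expansion, that the static sum rule holds
  with equality and that unitarity bounds the diffusivity from below
  at each individual coupling.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}
\label{sec:intro}

A twist in the direction of the magnetization of a fluid relaxes by a
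transverse spin current.  Two coefficients govern this process: the
bare diffusivity $D_\perp^0$, and the parameter $\mu$ that describes
the precession of the current about the local magnetization
\cite{leggett}.  They combine into a complex diffusivity,
\begin{align}
  \label{eq:cD}
  \cD=\frac{D_\perp^0}{1-i\mu},\qquad
  D_\perp=\Re\cD=\frac{D_\perp^0}{1+\mu^2}.
\end{align}
Experiments with ultracold fermions determine these coefficients by
tilting the spins of a fully polarized gas.  They find
$D_\perp^0=2.3(4)\,\hbar/m$ at unitarity in three dimensions (3D)
\cite{trotzky} and a minimum of $1.7(6)\,\hbar/m$ in two dimensions
(2D) \cite{luciuk}, in support of a conjectured bound
$D\gtrsim\hbar/m$.  An earlier 2D experiment reported a diffusivity of
only $6.3(8)\times10^{-3}\,\hbar/m$ \cite{koschorreck}.

The theory of transverse diffusion has relied on kinetic equations
\cite{leggett,mullin}.  Golosov and Ruckenstein solved them for the
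weakly interacting degenerate gas \cite{golosov}.  Enss extended the
kinetic approach to strong interaction by means of the many-body
$T$-matrix and a single trial function, and found numerically a
minimum diffusivity near the quantum limit \cite{enss2013}; trap
effects were added in Ref.~\cite{enss2015}.  These calculations do not
bound the true diffusivity, because the degenerate gas at strong
coupling has no small parameter.  The review \cite{review} lists
precise bounds as an open question.  Known exact sum rules
\cite{sumrules} integrate over frequency and leave the static value
undetermined.  Lower bounds on diffusion constants have been proved in
a different setting, for spin chains with additional conservation laws
\cite{prosen}.

In this work we integrate over the interaction strength instead of the
frequency.  For the full many-body problem at complete polarization,
the static diffusivity obeys
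\begin{subequations}
  \label{eq:main}
  \begin{align}
    \label{eq:main3}
    \int_{-\infty}^\infty\frac{d(1/k_Fa)}{D_\perp^0}
    &\le\frac{10}{3}\,\frac{P_0}{P}\,\frac m\hbar&&\text{(3D)},\\
    \label{eq:main2}
    \int_{-\infty}^\infty\frac{d\ln(k_Fa_{2D})}{D_\perp^0}
    &\le2\pi\,\frac{P_0}{P}\,\frac m\hbar&&\text{(2D)}.
  \end{align}
\end{subequations}
Here $P$ is the pressure of the ideal polarized gas and $P_0\le P$ is
its value at $T=0$.  A minimum of the diffusivity can therefore lie
far below $\hbar/m$ only if it is correspondingly narrow.  The bounds
are the static limit of a sum rule that holds with equality at almost
every frequency.  We also remove the single-trial-function
approximation from the theory of Ref.~\cite{enss2013} and obtain a
closed-form lower bound on $D_\perp$ within that theory.

Our tools are borrowed from other fields.  Averaging over a coupling
of definite sign is the spectral averaging method for random
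Schr\"odinger operators \cite{wegner}.  Analyticity in a material
parameter is familiar from the theory of composites \cite{bergman}.
We apply both to the memory function \cite{mori} of the spin current.
To our knowledge the resulting relations for spin transport are new.

Section~\ref{sec:model} defines the model, and Sec.~\ref{sec:exact}
derives the exact relations.  Kinetic theory is treated in
Sec.~\ref{sec:kin}.  We evaluate the results and compare them with
experiment in Sec.~\ref{sec:results}, and Sec.~\ref{sec:concl} states
what remains open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Model and T-matrix}
\label{sec:model}

We set $\hbar=k_B=1$ and study spin-$1/2$ fermions with Hamiltonian
$H=H_0+g_0U$, where
\begin{align}
  H_0&=\sum_{\vec p\sigma}\varepsilon_p\,
  c^\dagger_{\vec p\sigma}c_{\vec p\sigma},\qquad
  \varepsilon_p=\frac{p^2}{2m},\\
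  U&=\frac1V\sum_{\vec p\vec p'\vec q}
  c^\dagger_{\vec p+}c^\dagger_{\vec p'-}
  c_{\vec p'-\vec q,-}c_{\vec p+\vec q,+}.
\end{align}
The model is regularized on a finite periodic lattice, with momenta in
the Brillouin zone \cite{werner}.  This preserves spin-rotation
symmetry and makes all operators finite matrices.  The bare coupling
is
\begin{align}
  \label{eq:x}
  \frac1{g_0}=x-\Lambda,\qquad
  x=\begin{cases}
    m/4\pi a&\text{(3D)},\\
    -(m/2\pi)\ln(k_Fa_{2D})&\text{(2D)},
  \end{cases}
\end{align}
with a real cutoff-dependent constant $\Lambda$.  Renormalization thus
only shifts the real variable $x$.  Limits are taken in the order
$V\to\infty$, lattice spacing to zero, frequency to zero.

\subsection{Scattering in the medium}

Write $\int_p=\int d^dp/(2\pi)^d$ and let $n_p$ be the Fermi
distribution of the spin-up gas.  At full polarization the ladder
$T$-matrix of a pair $\vec p_{1,2}=\vec q/2\pm\vec k$ is
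$\cT_{12}=(x+\chi_{12})^{-1}$, with
\begin{align}
  \label{eq:chi}
  \chi_{12}(\omega)=\int_{p_3}\frac{1-n_3}{\Delta-\omega}-\Lambda
  =\chi^{(0)}_{12}-\int_{p_3}\frac{n_3}{\Delta-\omega}.
\end{align}
Here $\vec p_4=\vec p_1+\vec p_2-\vec p_3$, and
$\Delta=\varepsilon_3+\varepsilon_4-\varepsilon_1-\varepsilon_2$
equals $(\vec p_1-\vec p_3)\cdot(\vec p_2-\vec p_3)/m$ in the
continuum.  The vacuum part is
\begin{align}
  \label{eq:chi0}
  \chi^{(0)}_{12}=-\frac m{4\pi}\times
  \begin{cases}
    \sqrt{-k^2-m\omega}&\text{(3D)},\\
    \ln[(-k^2-m\omega)/k_F^2]&\text{(2D)}.
  \end{cases}
\end{align}
On shell ($\omega=i0$) its imaginary part is $\gamma_0=mk/4\pi$ in 3D
and $\gamma_0=m/4$ in 2D.

\subsection{Thermodynamics}

The fully polarized gas is ideal for every $x$.  With fugacity $z$,
$f_s=-\Li_s(-z)$, $\beta=1/T$, and $\lambda_T=\sqrt{2\pi\beta/m}$, its
density and pressure are
\begin{align}
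  n=f_{d/2}\lambda_T^{-d},\qquad P=Tf_{d/2+1}\lambda_T^{-d}.
\end{align}
The mean square of one velocity component $v_p$ is $\alpha=P/mn$.

We define $k_F$ and $T_F=k_F^2/2m$ for the \emph{polarized} sea, so
that $n=k_F^3/6\pi^2$ in 3D and $n=k_F^2/4\pi$ in 2D.  This $k_F$ is
larger by $2^{1/d}$ than the one in Ref.~\cite{enss2013}.  The
pressure at $T=0$ is $P_0=2nT_F/(d+2)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Many-body theory}
\label{sec:exact}

\subsection{Kubo formula}

Let $\ket\nu$ be the Slater determinants of $N=nV$ spin-up fermions,
with energies $E_\nu$ and canonical weights $w_\nu$.  Neither depends
on $x$.  Let $S_q=\sum_pc^\dagger_{\vec p+\vec q,-}c_{\vec p+}$ and
$\cL=H-E_\nu$.  The linear transverse response is
\begin{align}
  C(q,\omega)=\frac1N\sum_\nu w_\nu
  \langle\nu|S_q^\dagger(\omega-\cL)^{-1}S_q\ket\nu
\end{align}
for $\Im\omega>0$.  Flipping a spin in place creates no doubly
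occupied site, so $US_q\ket\nu=0$.  In the continuum, therefore,
\begin{align}
  \cL S_q\ket\nu=\sum_p\Bigl(qv_p+\frac{q^2}{2m}\Bigr)
  c^\dagger_{\vec p+\vec q,-}c_{\vec p+}\ket\nu .
\end{align}
We insert $(\omega-\cL)^{-1}=\omega^{-1}+\omega^{-2}
[\cL+\cL(\omega-\cL)^{-1}\cL]$ and compare with the diffusive form
$1/(\omega+i\cD q^2)$ at order $q^2$.  This gives the Kubo formula
\begin{align}
  \label{eq:kubo}
  \cD_K(\omega)=\frac i{2m}
  +i\alpha\,\langle j,(\omega-\cL)^{-1}j\rangle,
\end{align}
whose limit $\omega\to0$ defines the static diffusivity.  The same
structure is known for the spin-wave stiffness of itinerant
ferromagnets \cite{edwards}.

The unit vector $j$ represents the spin current,
\begin{align}
  j=\frac1{\sqrt{N\alpha}}\bigoplus_\nu\sqrt{w_\nu}
  \sum_{p\in\nu}u_p\,c^\dagger_{\vec p-}c_{\vec p+}\ket\nu .
\end{align}
Its component $\nu$ lies in the space of states with one down spin and
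the total momentum of $\ket\nu$.  In $u_p=v_p-\bar v_\nu$ we have
subtracted the center-of-mass velocity, so that $\sum_{p\in\nu}u_p=0$.
The subtracted part is an exact zero mode of $\cL$ with weight
$O(1/N)$.  In a finite system $\alpha$ is fixed by $\norm j=1$, and it
tends to $P/mn$.

\subsection{Dependence on the coupling}

At fixed total momentum the interaction factorizes,
\begin{align}
  U=B^\dagger B,\qquad
  B=V^{-1/2}\sum_{\vec p\vec p'}c_{\vec p+}c_{\vec p'-},
\end{align}
where $B^\dagger$ includes the projection onto that momentum.  Let
$\ket{12}=c_{\vec p_2+}c_{\vec p_1+}\ket\nu$ and $u_{12}=u_1-u_2$.
Apart from the factor $\sqrt{w_\nu/N\alpha}$, component $\nu$ of $Bj$
is
\begin{align}
  \label{eq:Bj}
  V^{-1/2}\sum_{1<2}u_{12}\ket{12},
\end{align}
with a sum over pairs of occupied momenta.  Since
$\sum_{1<2}u_{12}^2=N\sum_pu_p^2$, we have the exact identity
\begin{align}
  \label{eq:norm}
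  Bj=\sqrt n\,e,\qquad\norm e=1 .
\end{align}

The operator $\cL_0=H_0-E_\nu$ annihilates $j$, so it commutes with
the projector $Q$ onto the orthogonal complement of $j$.  Define
\begin{align}
  \label{eq:X}
  X(\omega)=BQ(\cL_0-\omega)^{-1}QB^\dagger-\Lambda .
\end{align}
This matrix does not depend on $x$, and $\Im X=(X-X^\dagger)/2i\ge0$.
Set $\zeta=(x+X)^{-1}Bj$ and
$\psi=j-Q(\cL_0-\omega)^{-1}B^\dagger\zeta$.  Then $B\psi=\zeta/g_0$,
and hence
\begin{align}
  (\cL-\omega)\psi=-\omega j+(1-Q)B^\dagger\zeta=(\Sigma-\omega)j ,
\end{align}
with the memory function
\begin{align}
  \label{eq:Sigma}
  \Sigma(x,\omega)=n\,\langle e,(x+X)^{-1}e\rangle .
\end{align}
Since $\langle j,\psi\rangle=1$, Eq.~\eqref{eq:kubo} becomes
$\cD_K=i/2m+i\alpha/(\omega-\Sigma)$.  As in an extended Drude
analysis, we remove the inertial term $\omega$ and define
\begin{align}
  \label{eq:Dxw}
  \cD(x,\omega)=\frac i{2m}+\frac\alpha{i\Sigma(x,\omega)} .
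\end{align}
This has the same static limit as $\cD_K$, and through
Eq.~\eqref{eq:cD} it defines $D_\perp^0$ and $\mu$ at any frequency.
In kinetic theory $\Sigma$ corresponds to
$\Omega_\text{mf}-i/\tau_\perp$, and the recoil term $i/2m$ is absent.

We now continue $x$ into the upper half plane and study
\begin{align}
  W(x)=\frac{in}\alpha\,\cD=\frac n\Sigma-\frac n{2m\alpha}.
\end{align}
This function has two properties from which everything else follows:
\begin{align}
  \label{eq:P1}
  \Im W(x)&\ge\Im x,\\
  \label{eq:P2}
  \abs{W(x)-x-b}&\le K/\Im x .
\end{align}
The constants are
\begin{align}
  \label{eq:bK}
  b=\bar\chi-\frac n{2m\alpha},\qquad
  K=\overline{\abs{\chi-\bar\chi}^2}
  +\frac{3n\Im\bar\chi}{\Im\omega}.
\end{align}
The bar denotes the thermal average over occupied pairs with weight
$u_{12}^2$.  In a finite system, $\chi_{12}$ is Eq.~\eqref{eq:chi}
with the occupation numbers of $\ket\nu$.

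To prove Eq.~\eqref{eq:P1}, put $\varphi=(x+X)^{-1}e$.  Then
\begin{align}
  -\Im\frac\Sigma n=\Im\langle\varphi,(x+X)\varphi\rangle
  \ge\norm\varphi^2\Im x\ge\Bigl|\frac\Sigma n\Bigr|^2\Im x ,
\end{align}
which says that $\Im(n/\Sigma)\ge\Im x$.

To prove Eq.~\eqref{eq:P2}, we compute $Xe$.  The vector
$B^\dagger\ket{12}$ is $V^{-1/2}\sum_{p_3}c^\dagger_{\vec p_4-}
c^\dagger_{\vec p_3+}\ket{12}$.  Acting on Eq.~\eqref{eq:Bj}, the
terms with $\vec p_3=\vec p_1$ or $\vec p_2$ add up to $nj$, because
$V^{-1}\sum_2u_{12}=nu_1$.  The projector $Q$ removes exactly these
terms.  Thus $X$ acts on Eq.~\eqref{eq:Bj} by the replacement
\begin{align}
  \label{eq:Xe}
  \ket{12}\to\chi_{12}\ket{12}
  +\frac1V\sum_{p_3\notin\nu}\sum_{l\in\nu}
  \frac{c_{\vec l+}c^\dagger_{\vec p_3+}}{\Delta-\omega}\ket{12}.
\end{align}
The second term has three holes and is orthogonal to all two-hole
states.  Hence $\langle e,Xe\rangle=\bar\chi$.

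Each three-hole state arises from three pairs, and $l$ takes fewer
than $N$ values.  By the Cauchy-Schwarz inequality, the three-hole
part of $Xe$ has squared norm at most
\begin{align}
  3n\;\overline{V^{-1}\textstyle\sum_{p_3\notin\nu}
    \abs{\Delta-\omega}^{-2}}
  =\frac{3n\Im\bar\chi}{\Im\omega}.
\end{align}
With $R$ the projector onto the complement of $e$, it follows that
$\norm{RXe}^2\le K$.  The same holds for $X^\dagger=X(\omega^*)$.
Block inversion gives
\begin{align}
  \frac n\Sigma=x+\bar\chi
  -\langle RX^\dagger e,(x+RXR)^{-1}RXe\rangle .
\end{align}
The resolvent has norm at most $1/\Im x$, and Eq.~\eqref{eq:P2}
follows.

For fixed $\Im\omega>0$, both $b$ and $K$ stay finite in the
thermodynamic and zero-range limits.  Indeed, the Pauli term in
Eq.~\eqref{eq:chi} is bounded by $n/\Im\omega$, and the vacuum term
tends to Eq.~\eqref{eq:chi0}, which is square integrable against the
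Fermi weights.  The average becomes
\begin{align}
  \label{eq:avg}
  \bar\chi=\frac{\int_{p_1p_2}n_1n_2(\vec p_1-\vec p_2)^2\chi_{12}}
  {\int_{p_1p_2}n_1n_2(\vec p_1-\vec p_2)^2}.
\end{align}
No ladder approximation has been made.  The operator $X$ contains all
particle-hole excitations, and only its action on the single vector
$e$ was needed.

\subsection{Dispersion relation and sum rules}
\label{sec:sum}

By Eq.~\eqref{eq:P1}, the function
\begin{align}
  F(x)=-\frac1{W(x)}=\frac\alpha n\,\frac{\mu+i}{D_\perp^0}
\end{align}
is analytic for $\Im x>0$ and satisfies
\begin{align}
  \label{eq:F}
  \Im F\ge0,\qquad\abs F\le1/\Im x .
\end{align}
The Herglotz theorem \cite{teschl} states that every such function has
the form
\begin{align}
  \label{eq:herglotz}
  F(x)=\int\frac{\rho(dx')}{x'-x},
\end{align}
where $\rho$ is a positive measure of total weight
\begin{align}
  \theta=\lim_{y\to\infty}y\Im F(iy)\le1 .
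\end{align}
The density of $\rho$ is $\Im F(x+i0)/\pi=\alpha/\pi nD_\perp^0$.  In
addition $\rho$ may have a singular part $\rho_s$, such as delta
peaks, located where $\cD$ vanishes.

By Montel's theorem, the bounds \eqref{eq:F} ensure that any sequence
of regularized systems has a subsequence along which $F$ converges,
analytically in both $x$ and $\omega$.  The statements below hold for
every such limit.

If the values of $F$ at real $x$ converge almost everywhere, their
limit is the boundary value of the limit function.  To see this, note
that $(F-i)/(F+i)$ is bounded and is the Poisson integral of its
values on the real axis, and apply dominated convergence.  The
argument applies also to the static limit.

For real $x$, Eq.~\eqref{eq:herglotz} is a dispersion relation in the
coupling.  When $\rho_s=0$ it reads
\begin{align}
  \label{eq:KK}
  \frac{\mu(x)}{D_\perp^0(x)}=\frac1\pi\,\mathrm P\!\!
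  \int\frac{dx'}{(x'-x)\,D_\perp^0(x')} .
\end{align}
The bare diffusivity across the crossover then determines the
spin-rotation parameter.

For $\Im\omega>0$, Eq.~\eqref{eq:P2} gives
$F(iy)=i/y-b/y^2+O(y^{-3})$.  The first term shows that $\theta=1$,
which is the sum rule
\begin{align}
  \label{eq:sumrule}
  \boxed{\;\int_{-\infty}^\infty\frac{dx}{D_\perp^0(x,\omega)}
  =\frac{\pi n}\alpha=\frac{\pi mn^2}P\;}
\end{align}
with any singular weight included on the left.  The second term fixes
the center of the distribution,
\begin{align}
  \label{eq:center}
  x_c\equiv\lim_{y\to\infty}\int\frac{x\,\rho(dx)}{1+x^2/y^2}
  =\frac n{2m\alpha}-\Re\bar\chi(\omega).
\end{align}

Equation~\eqref{eq:sumrule} extends to almost every real frequency.
For fixed complex $x$, the function $F$ is bounded in $\omega$, so it
has boundary values for almost every real $\omega$ by Fatou's theorem.
By Vitali's theorem they exist for all $\Im x>0$ at once, and they
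obey Eq.~\eqref{eq:F}.  Now $y\Im F(iy,\omega)$ is harmonic in
$\omega$ and lies between $0$ and $1$, so it is the Poisson integral
of its boundary values.  Letting $y\to\infty$ shows that the Poisson
integral of $\theta(\omega)\le1$ equals one.  Hence $\theta(\omega)=1$
almost everywhere.

\subsection{Static limit}

The constant $K$ grows without bound as $\omega\to0$, but
Eq.~\eqref{eq:F} is uniform in $\omega$, volume, and cutoff.  The
representation \eqref{eq:herglotz} therefore survives in the static
limit with $\theta\le1$, and
\begin{align}
  \label{eq:bound}
  \int_{-\infty}^\infty\frac{dx}{D_\perp^0(x)}\le\frac{\pi mn^2}P .
\end{align}
Inserting Eq.~\eqref{eq:x} gives Eq.~\eqref{eq:main}.  The existence
of the limits need not be assumed: by Fatou's lemma the bound holds
with $1/D_\perp^0$ replaced by its lower limit.

Spin rotation can be included through
$\abs\cD=D_\perp\sqrt{1+\mu^2}$.  We use the standard harmonic-measure
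proof of the Kolmogorov-Loomis inequality \cite{koosis}.  For $t>0$,
the function
\begin{align}
  h_t(x)=1-\frac1\pi\arg\frac{F(x)-t}{F(x)+t}
\end{align}
is harmonic and lies between $0$ and $1$.  It satisfies $h_t\ge1/2$
exactly where $\abs F\ge t$.  Poisson's formula gives $\int
h_t\,dx=\lim_{y\to\infty}\pi y\,h_t(iy)=2\theta/t$, so $\abs F\ge t$
on a set of length at most $4/t$.  Consequently, for every $D>0$,
\begin{align}
  \label{eq:weak}
  \text{length}\,\bigl\{x:\ D_\perp\sqrt{1+\mu^2}<D\bigr\}
  \le\frac{4mn^2}P\,D .
\end{align}
In particular, the static $\cD$ cannot vanish on any interval of
couplings, even at $T=0$.

Equality in Eq.~\eqref{eq:bound} holds if and only if $\theta=1$ and
$\rho_s=0$.  The first condition says that $\cD(iy)\simeq\alpha y/n$
as $y\to\infty$.  This is the molecular-field result
$\cD\simeq\alpha x/in$ \cite{leggett}, continued to weak imaginary
coupling.  The second condition holds whenever $\abs\cD$ stays away
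from zero on the real axis.  In that case $h_t$ is uniformly below
$1/2$ on the axis for large $t$, hence also in the half plane, and $F$
is bounded.  We expect both conditions to hold.  We prove them only
within kinetic theory.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Kinetic theory}
\label{sec:kin}

We now adopt the kinetic equation of Ref.~\cite{enss2013} at $T>0$,
and at first allow partial polarization.  The two species have Fermi
distributions $n_{p\pm}$, chemical potentials $\mu_\pm$, fugacities
$z_\pm$, and pressures $P_\pm$.  We write $\tilde n=1-n$,
$h=(\mu_+-\mu_-)/2>0$, $\sigma_p=n_{p+}-n_{p-}$,
$\magn=\int_p\sigma_p$, and $\alpha=(P_+-P_-)/m\magn$.

Let the transverse deviation from local equilibrium be proportional to
$\sigma_p\phi_p$, and put $\phi_{12}=\phi_1-\phi_2$.  The linearized
collision and spin-rotation terms of Ref.~\cite{enss2013} give the
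steady-state equation
\begin{align}
  \label{eq:kin}
  \int_{p_2}Y_{12}\,\phi_{12}=\sigma_1v_1,\qquad
  \cD=\frac1\magn\int_p\sigma_pv_p\phi_p ,
\end{align}
with the symmetric kernel
\begin{align}
  Y_{12}&=i\sigma_1\sigma_2\Re\cT_{12}+s_{12}\abs{\cT_{12}}^2,\\
  s_{12}&=2\pi\sinh(\beta h)
  \bigl[e^{-\beta h}n_{1+}n_{2+}+e^{\beta h}n_{1-}n_{2-}\bigr]
  \notag\\
  &\quad\times\int_{p_3}\delta(\Delta)\,\tilde n_{3+}\tilde n_{4-}.
\end{align}
The on-shell $T$-matrix satisfies the unitarity relation
\begin{align}
  \label{eq:gamma}
  \gamma_{12}\equiv\Im\cT_{12}^{-1}
  =\pi(1-e^{-\beta E})\int_{p_3}\delta(\Delta)\,
  \tilde n_{3+}\tilde n_{4-},
\end{align}
where $E=\varepsilon_1+\varepsilon_2-\mu_+-\mu_-$.

Reference~\cite{enss2013} takes $\phi_p\propto v_p$.  We allow any
finite-dimensional space of odd polynomials in $\vec p$ that contains
$v_p$, and require
\begin{align}
  \label{eq:galerkin}
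  \frac12\int_{p_1p_2}Y_{12}\,\psi_{12}^*\phi_{12}
  =\int_p\sigma_p\psi_p^*v_p
\end{align}
for all $\psi$ in that space.  The estimates below do not depend on
the space, so they carry over to the limit of this moment expansion.

\subsection{Unitarity bound}

Suppose $z_+z_-<1$, which holds at sufficiently high temperature or
polarization.  Then $E>0$, and $\gamma_{12}/\gamma_0$ is bounded below
by a positive constant.  Since $\sigma_p=(1-e^{-2\beta
  h})n_{p+}\tilde n_{p-}$,
\begin{align}
  \frac{s_{12}}{\gamma_{12}}\ge(1-e^{-2\beta h})\,n_{1+}n_{2+}
  \ge\sigma_1\sigma_2 .
\end{align}
Together with $\Im\cT=-\gamma\abs\cT^2$, this gives
$\abs Y^2\le(s/\gamma)^2\abs\cT^2$.  Therefore
\begin{align}
  \label{eq:Y}
  \abs{Y_{12}}^2/\Re Y_{12}\le s_{12}/\gamma_{12}^2 ,
\end{align}
where the right-hand side is independent of the coupling.

Choosing $\psi=v$ and $\psi=\phi$ in Eq.~\eqref{eq:galerkin} yields
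\begin{align}
  \alpha\magn&=\frac12\int_{p_1p_2}Y_{12}v_{12}\phi_{12},\\
  D_\perp\magn&=\frac12\int_{p_1p_2}\Re Y_{12}\,\abs{\phi_{12}}^2 .
\end{align}
The Cauchy-Schwarz inequality and Eq.~\eqref{eq:Y} now give
\begin{align}
  \label{eq:floor}
  D_\perp^0\ge D_\perp\ge D_*=\frac{\alpha^2\magn}
  {\frac12\int_{p_1p_2}v_{12}^2\,s_{12}/\gamma_{12}^2}.
\end{align}
The bound $D_*$ is the one-moment formula for $D_\perp^0$ with
$\abs\cT$ replaced by its unitarity limit $1/\gamma$.  Neither higher
moments nor spin rotation can lower the diffusivity below it, at any
scattering length.

At full polarization $s_{12}=n_1n_2\gamma_{12}$, and the bound can be
put in closed form.  Here $\gamma_{12}/\gamma_0$ is the average of
$1-(n_1+n_2)/2$ over the angle between $\vec q$ and $\vec k$.  The
quantity $A=\beta(\varepsilon_1+\varepsilon_2)/2-\ln z$ does not
depend on this angle, and
\begin{align}
  \frac{1-(n_1+n_2)/2}{n_1n_2}
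  &=e^{2A}+e^A\cosh\frac{\beta(\varepsilon_1-\varepsilon_2)}2
  \notag\\
  &\ge e^A(e^A+1).
\end{align}
By isotropy $v_{12}^2$ may be replaced by $4k^2/dm^2$.  The
denominator of Eq.~\eqref{eq:floor} is thus at most
\begin{multline}
  \int_{qk}\frac{2k^2}{dm^2\gamma_0}
  \Bigl[e^{-A}-\frac1{e^A+1}\Bigr]\\
  =\begin{cases}
    256\pi\,(z-f_{7/2})/(3m^3\lambda_T^7)&\text{(3D)},\\
    32T\,(z-f_3)/(m^2\lambda_T^4)&\text{(2D)}.
  \end{cases}
\end{multline}
The integral follows by expanding in $e^{-A}$ for $z<1$ and continuing
analytically in $z$.  We obtain
\begin{subequations}
  \label{eq:closed}
  \begin{align}
    \label{eq:closed3}
    D_\perp&\ge\frac{3\pi}{64}\,
    \frac{f_{5/2}^2}{f_{3/2}\,(z-f_{7/2})}\,\frac\hbar m
    &&\text{(3D)},\\
    \label{eq:closed2}
    D_\perp&\ge\frac\pi{16}\,
    \frac{f_2^2}{f_1\,(z-f_3)}\,\frac\hbar m&&\text{(2D)}.
  \end{align}
\end{subequations}

\subsection{Static sum rule}

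At full polarization $Y_{12}=in_1n_2/(x+\chi_{12})$, which extends to
$\Im x>0$.  Use the scalar product $\langle f,g\rangle=\frac12
\int_{p_1p_2}n_1n_2f^*g$.  Then
$\langle\psi_{12},v_{12}\rangle=n\int_pn_p\psi_p^*v_p$ and
$\norm{v_{12}}^2=n^2\alpha$.  Equation~\eqref{eq:galerkin} states that
\begin{align}
  I\equiv\frac{in\,\phi_{12}}{x+\chi_{12}}=v_{12}+I_\perp ,
\end{align}
with $I_\perp$ orthogonal to all $\psi_{12}$ from the trial space.

Project $(x+\chi)I=in\phi_{12}$ onto $v_{12}$ and onto $I_\perp$.
With $W=in\cD/\alpha$ as before,
\begin{align}
  \label{eq:kinW}
  n^2\alpha\,W&=\langle v_{12},(x+\chi)I\rangle
  =\langle I,(x+\chi)I\rangle,\\
  \label{eq:kinI}
  \langle I_\perp,(x+\chi)I_\perp\rangle
  &=-\langle I_\perp,(\chi-\bar\chi)v_{12}\rangle .
\end{align}
Since $\norm I\ge\norm{v_{12}}$, the last form of Eq.~\eqref{eq:kinW}
gives Eq.~\eqref{eq:P1}.  The imaginary part of Eq.~\eqref{eq:kinI}
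gives $\norm{I_\perp}\le\norm{(\chi-\bar\chi)v_{12}}/\Im x$.
Inserting this in the first form of Eq.~\eqref{eq:kinW} proves
Eq.~\eqref{eq:P2} with
\begin{align}
  b=\bar\chi,\qquad K=\overline{\abs{\chi-\bar\chi}^2}<\infty ,
\end{align}
now directly at zero frequency.  Hence $\theta=1$.

For complex $x$ one has $\abs Y^2/\Re Y=n_1n_2/(\Im x+\gamma)$, so
Eq.~\eqref{eq:floor} holds throughout the half plane.  Then $F$ is
bounded and $\rho_s=0$.  Its boundary values are the solutions at real
$x$, by dominated convergence with $\abs\cT\le1/\gamma$.

We conclude that, at every order of the moment expansion, the static
kinetic diffusivity satisfies Eq.~\eqref{eq:KK} and saturates
Eq.~\eqref{eq:bound}.  Medium scattering and higher moments
redistribute the area under $1/D_\perp^0$ without changing it.  The
center is $x_c=-\Re\bar\chi$, which differs from the exact
Eq.~\eqref{eq:center} by the recoil term.

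The lowest order provides a simple check.  There
$1/D_\perp^0=(n/\alpha)\,\overline{\abs{\Im\cT}}$, and each pair
contributes a Lorentzian in $x$ of area $\pi$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Results}
\label{sec:results}

We evaluate the exact center \eqref{eq:center} in the limit
$\omega\to i0$.  Put $\vec r_{1,2}=\vec p_{1,2}-\vec p_3$ and use
$(\vec p_1-\vec p_2)^2=r_1^2+r_2^2-2\vec r_1\cdot\vec r_2$.
Equations~\eqref{eq:chi} and \eqref{eq:avg} then give
\begin{align}
  \label{eq:xc}
  x_c&=\frac n{2m\alpha}\Bigl[1+\frac2d(\kappa-1)\Bigr]
  -\Re\bar\chi^{(0)},\\
  \kappa&=\frac1{n^3}\,\mathrm P\!\!\int_{p_1p_2p_3}n_1n_2n_3\,
  \frac{r_1^2}{\vec r_1\cdot\vec r_2}.
\end{align}
The first term in the bracket is the recoil contribution.  At $T=0$ we
measure momenta in units of $k_F$ and denote by $t_i$ the component of
$\vec p_i$ along $\vec r_1$.  The last factor in $\kappa$ is then
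$(t_1-t_3)/(t_2-t_3)$.

\subsection{Three dimensions}

Equation~\eqref{eq:main3} bounds the harmonic mean of $D_\perp^0$ over
any window of couplings.  Over $\abs{1/k_Fa}\le1$ this mean is at
least $0.6\,(P/P_0)\,\hbar/m$, at every temperature.  By
Eq.~\eqref{eq:weak}, $\abs\cD<\delta\,\hbar/m$ is possible only on a
set of length at most $40\delta/3\pi$ in $1/k_Fa$.

The center at $T=0$ can be found analytically.  Integrating over the
momentum components perpendicular to $\vec r_1$ gives
$\kappa=\frac{27}{16}\int_{-1}^1dt\,G(t)J(t)$, with
\begin{align}
  G(t)&=\mathrm P\!\!\int_{-1}^1\!dt_2\,\frac{1-t_2^2}{t_2-t}
  =-2t-(1-t^2)\ln\frac{1+t}{1-t},\notag\\
  J(t)&=\int_t^1dt_1\,(t_1-t)^3\bigl[1-\max(t_1^2,t^2)\bigr].
\end{align}
The function $G$ is odd, and for $t>0$
\begin{align}
  J(-t)-J(t)=\tfrac45t+\tfrac43t^3-\tfrac{32}{15}t^6 .
\end{align}
The remaining elementary integral yields $\kappa=(167-24\ln2)/105$.
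Since $\Re\chi^{(0)}=0$ on shell,
\begin{align}
  \label{eq:c3}
  \Bigl(\frac1{k_Fa}\Bigr)_c
  =\frac5{3\pi}+\frac{124-48\ln2}{189\pi}\approx0.68 .
\end{align}
Kinetic theory contains only the second term, which is about $0.15$.
Recoil therefore accounts for most of the displacement toward the BEC
side.

As a check, the imaginary part of the same average is
$\Im\bar\chi=(mk_F/4\pi)(\frac{40}{63}-\frac{32}{63})$, where the two
terms come from vacuum scattering and Pauli blocking.  The
weak-coupling rate $n\Im\bar\chi/x^2=16a^2k_F^4/189\pi m$ agrees with
the known result at full polarization \cite{golosov}.

At high temperature the kinetic bound \eqref{eq:closed3} tends to
$3\pi/(4\sqrt2\,mn\lambda_T^3)$.  This is the value obtained in
Ref.~\cite{enss2013} at unitarity with one trial function.  We now see
that it is a lower bound for all scattering lengths, with spin
rotation and all moments included.

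\subsection{Two dimensions}

By Eq.~\eqref{eq:main2}, the harmonic mean of $D_\perp^0$ over
$\abs{\ln(k_Fa_{2D})}\le1$ is at least $(P/P_0)\,\hbar/\pi m$.  The
set on which $\abs\cD<\delta\,\hbar/m$ has length at most $8\delta$ in
$\ln(k_Fa_{2D})$.

These bounds bear on the disagreement between the two experiments.
The diffusivity of Ref.~\cite{koschorreck} roughly doubles between
$\ln(k_Fa_{2D})\approx0$ and $1$ \cite{luciuk}, so it stays below
about $0.015\,\hbar/m$ on an interval of unit length.  Read as
$D_\perp^0$, it exceeds the area allowed by Eq.~\eqref{eq:main2}
tenfold.  Read as $D_\perp$, it requires $\abs\mu>8$ somewhere in the
interval, whereas Ref.~\cite{luciuk} measured $\mu=0.6(1)$ at
$\ln(k_Fa_{2D})=0.13(3)$.

Unless spin rotation is that large, no improvement of many-body theory
can produce the small value as a linear-response coefficient of the
homogeneous 2D gas.  Both experiments used traps and finite tipping
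angles, to which our bounds do not directly apply.

For the center at $T=0$, the average of $1/(t_2-t_3)$ over $\vec p_2$
in the unit disk is $-2t_3$.  Hence $\kappa=-2\langle\vec
r_1\cdot\vec p_3\rangle=1$, and the Pauli term drops out of
Eq.~\eqref{eq:xc}.  The vacuum term follows from the moments of
$k=\abs{\vec p_1-\vec p_2}/2$ in the disk,
\begin{align}
  \langle k^s\rangle=\frac{16\,\Gamma(\frac{s+3}2)}
  {\sqrt\pi\,(s+2)(s+4)\,\Gamma(\frac s2+2)} .
\end{align}
The logarithmic derivative at $s=2$ is $\overline{\ln k}=1/6-\ln2$.
With $n/2m\alpha=m/2\pi$ we find
\begin{align}
  \label{eq:c2}
  [\ln(k_Fa_{2D})]_c=\ln2-\tfrac76\approx-0.47 .
\end{align}
Kinetic theory gives $\ln2-1/6\approx0.53$, so recoil shifts the
center by a full unit.  Note that the center need not coincide with
the minimum of $D_\perp^0$ or with the zero of $\mu$.

The kinetic bound \eqref{eq:closed2}, with $z=e^{T_F/T}-1$, equals
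$0.48\,\hbar/m$ at $T=0.5\,T_F$ and $0.12\,\hbar/m$ at $T=0.25\,T_F$.
These are the two temperatures at which Ref.~\cite{enss2013} scanned
the coupling, at polarization $0.999$, and found values down to
$0.2\dotsc0.3\,\hbar/m$.  As $T\to0$ the pointwise bound becomes
exponentially small, while the exact integrated bound stays finite.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Conclusion}
\label{sec:concl}

We have shown that the quantum limit of transverse spin diffusion
holds, in integrated form and with explicit constants, for the full
many-body dynamics of a completely polarized Fermi gas.  The argument
needs only that the unperturbed state is independent of the
interaction and that the interaction operator has a definite sign.  It
also ties spin rotation to the bare diffusivity through a dispersion
relation.  In $T$-matrix kinetic theory the bound is saturated at
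every order, which gives a parameter-free test for numerical
solutions.

Three questions remain open.  We have not proved a bound for the exact
diffusivity at one prescribed coupling, such as unitarity; our
pointwise bounds hold within kinetic theory.  We have not proved that
the exact sum rule remains an equality at strictly zero frequency.
Finally, the exact argument does not extend to partial polarization,
where the equilibrium state depends on the coupling.  Spin-echo
measurements at small tipping angle in a box potential, performed
across the crossover, could test Eqs.~\eqref{eq:KK} and
\eqref{eq:sumrule} and the recoil shift directly.

\end{document}
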